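\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[textwidth=150mm,textheight=230mm,centering]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\cN}{\mathcal N}
\newcommand{\cA}{\mathcal A}
\newcommand{\cX}{\mathcal X}
\newcommand{\sU}{\mathsf U}
\newcommand{\sV}{\mathsf V}
\newcommand{\se}{\mathsf e}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{\bfseries Global attractors for the Lugiato--Lefever equation on the line without decay at infinity}
\author{Claude}
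\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The weakly damped, driven, focusing cubic Schr\"odinger equation on the line is studied for bounded data and forcing that need not decay. For constant forcing this is the Lugiato--Lefever equation with anomalous dispersion. We prove that, for every positive damping and for forcing of any size, solutions are global and enter a fixed ball of a uniformly local space contained in $L^\infty$. The equation has a locally compact global attractor, which is bounded in $C^k_b$ for every $k$. In particular, the attractors of the periodic problems obey amplitude bounds that are independent of the period and of the detuning. The proof rests on a localized dissipative estimate for the perturbation determinant of the Zakharov--Shabat operator and on a balance law for its transfer matrix. The first controls frequencies above the amplitude of the solution. The second requires no smallness and shows that the mass supplied by the force stays at low frequencies.
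\end{abstract}

\noindent\textbf{Keywords:} Lugiato--Lefever equation; weak damping; locally compact attractor; perturbation determinant; uniformly local spaces.

\noindent\textbf{MSC 2020:} 35Q55, 35B41, 35B45, 37L30.

\section{Introduction}

We consider the damped and driven nonlinear Schr\"odinger equation
\begin{equation}\label{eq:LL}
u_t=iu_{xx}+2i|u|^2u-(\gamma+i\zeta)u+f,\qquad u(0)=u_0,\qquad x\in\R,
\end{equation}
where $\gamma>0$, $\zeta\in\R$, and $f\in C_b^\infty(\R;\mathbb C)$ does not depend on time. For constant $f$, this is the model of Lugiato and Lefever \cite{LL} for a pumped Kerr cavity, with detuning $\zeta$. Since the pump does not decay, neither do the solutions.

If $u$ and $f$ have period $\lambda$, the mass identity gives
\[
\limsup_{t\to\infty}\frac1\lambda\int_0^\lambda|u|^2\,dx\le\gamma^{-2}\norm f_\infty^2 .
\]
This bounds the mean intensity, but it allows a mass of order $\lambda$ to collect in a single soliton of height of order $\lambda$. Accordingly, the amplitude bound obtained from mass and energy grows with $\lambda$. We ask whether the amplitude is eventually bounded independently of the period and, more generally, whether \eqref{eq:LL} is dissipative on bounded functions on the line.

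Weighted energy estimates alone do not decide this. The soliton $ae^{ia^2t}\operatorname{sech}(ax)$ has mass $2a$ and frequencies of order $a$. Hence mass of density $\rho$ in an interval of length $R$ can generate speeds of order $\rho R$, and can cross the interval in time $1/\rho$, however large $R$ is. Unless $\rho$ is small compared with $\gamma$, the available bound for the flux exceeds the damping at every scale.

\subsection{Notation}

The letters $N,b,\kappa,\Lambda$ denote numbers in $\{1,2,4,\dots\}$. The multiplier $P_{\le N}$ has symbol $\chi(\xi/N)$, where $\chi$ is real, even and smooth, equals $1$ on $[-1,1]$, and is supported in $[-2,2]$. We put $P_1=P_{\le1}$, $P_N=P_{\le N}-P_{\le N/2}$ for $N\ge2$, and $P_{>N}=1-P_{\le N}$. For $R\ge1$ and $y\in\R$, let
\[
w_{R,y}(x)=\frac1\pi\frac{R}{R^2+(x-y)^2},\qquad
\norm g_w^2=\int w|g|^2\,dx,\qquad
\norm g_{[R]}=\sup_y\norm g_{w_{R,y}} .
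\]
Thus $\norm g_{[R]}^2$ is the largest mean intensity at length scale $R$. The phase space $X^s$, $s>1$, has the norm
\[
\norm u_{X^s}=\sup_N N^s\norm{P_Nu}_{[N]} .
\]
It contains the H\"older space $C^s_b$, the space $H^s(\R)$, and the periodic $H^s$ functions of every period. By \eqref{eq:bern} below, $\norm{P_Nu}_\infty\le CN^{1-s}\norm u_{X^s}$. Hence $X^s\subset L^\infty$ and $\bigcap_sX^s=C_b^\infty$. A \emph{solution} on $[0,T]$ is a distributional solution in $C([0,T];L^\infty)\cap L^\infty(0,T;X^s)$. It is \emph{smooth} if it belongs to $C^1([0,T];C_b^k)$ for all $k$.

\subsection{Main results}

Our principal result is the existence of an absorbing ball.

\begin{theorem}\label{thm:absorb}
Let $\gamma>0$, $\zeta\in\R$, $f\in C_b^\infty$ and $s>1$. For every $u_0\in X^s$, equation \eqref{eq:LL} has a unique global solution $u(t)=S(t)u_0$. There is $R_*<\infty$ such that, for every bounded set $B\subset X^s$ and some $t_B\ge0$,
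\[
\sup_{t\ge0}\sup_{u_0\in B}\norm{S(t)u_0}_{X^s}<\infty,\qquad
\sup_{t\ge t_B}\sup_{u_0\in B}\norm{S(t)u_0}_{X^s}\le R_* .
\]
The radius $R_*$ does not depend on $\zeta$. For $s<3/2$, it depends only on $s$, $\gamma$ and $\norm f_{C^2_b}$.
\end{theorem}

The case $s<3/2$ is proved in Section~\ref{sec:low}, and the remaining case in Section~\ref{sec:attr}.

On the line, the appropriate topology for attraction is that of local convergence; see \cite{MS,MSSZ}.

\begin{definition}\label{def:attr}
A \emph{locally compact global attractor} is a nonempty bounded set $\cA\subset X^s$ that is compact for locally uniform convergence, satisfies $S(t)\cA=\cA$ for $t\ge0$, and obeys
\[
\lim_{t\to\infty}\sup_{u_0\in B}\inf_{v\in\cA}\norm{S(t)u_0-v}_{L^\infty(-n,n)}=0
\]
for every $n$ and every bounded $B\subset X^s$. A \emph{bounded complete trajectory} is a solution $U$ defined for all $t\in\R$ with $\sup_t\norm{U(t)}_{X^s}<\infty$.
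\end{definition}

\begin{theorem}\label{thm:attr}
Under the same assumptions, $S(t)$ has a unique locally compact global attractor, namely
\[
\cA=\{U(0):U\text{ is a bounded complete trajectory}\}.
\]
It does not depend on $s$. For every $k\ge0$ there is $C_k=C_k(\gamma,f)$, independent of $\zeta$, such that $\norm v_{C^k_b}\le C_k$ for all $v\in\cA$.
\end{theorem}

The last theorem answers the question about long periods.

\begin{theorem}\label{thm:per}
Let $\gamma>0$ and let $f$ be constant. There are constants $C_k(\gamma,f)$, $k\ge0$, such that the following holds for all $\lambda>0$ and $\zeta\in\R$. Every solution with data in $H^2(\R/\lambda\mathbb Z)$ satisfies $\limsup_{t\to\infty}\norm{u(t)}_\infty\le C_0$. Every complete trajectory that is bounded in $H^2(\R/\lambda\mathbb Z)$ satisfies $\sup_t\norm{U(t)}_{C_b^k}\le C_k$.
\end{theorem}

The second statement covers the classical periodic attractors and all periodic stationary states. Theorems~\ref{thm:attr} and~\ref{thm:per} are proved in Section~\ref{sec:attr}. We treat only the focusing sign, and we make no claim about the optimal dependence of the constants on $\gamma$ and $f$.

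\subsection{Previous results}

On a bounded interval, attractors for the weakly damped cubic Schr\"odinger equation were constructed by Ghidaglia \cite{Ghi} and Wang \cite{Wang}. Goubet \cite{Gou} proved their regularity, and Molinet \cite{Mol} obtained a periodic attractor in $L^2$ that is compact in $H^2$. For the line with $f\in L^2$, see Lauren\c{c}ot \cite{Lau} and Goubet and Molinet \cite{GM}. These works use the $L^2$ norm of $f$ over the whole domain, which is infinite for a constant pump on the line. For the Lugiato--Lefever equation, Mandel and Reichel \cite{MR} bounded the periodic stationary states, with constants that depend on the period. Stability results such as \cite{Alex} concern small perturbations of particular waves.

Locally compact attractors for nondecaying solutions are known for Ginzburg--Landau type equations \cite{MS} and for damped wave equations \cite{MSSZ}. The proofs use parabolic smoothing or finite speed of propagation, and \eqref{eq:LL} has neither. We know of no earlier absorbing set for \eqref{eq:LL} in a space of general bounded functions, and of no earlier amplitude bound for its large solutions that is uniform in the period.

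For the conservative equation, Dodson, Soffer and Spencer \cite{DSS} raised the questions of existence and growth for bounded data. Kotani, Wang, Xu and Zhang \cite{KWXZ} recently proved global well-posedness for both signs in $M^5_{\infty,1}$, and Klaus \cite{Klaus} treated the defocusing case in $M_{\infty,1}$. Those results concern the unperturbed flow. We need an existence statement for the perturbed flow and prove it in Proposition~\ref{prop:finite}, but our contribution is the bound for all time.

Our starting point is the idea of Shan \cite{Shan} for damped periodic KdV. One differentiates the perturbation determinant along the perturbed flow, so that only damping and forcing contribute, and obtains a dissipative estimate at every large spectral parameter. We also follow \cite{Shan} in sending the initial time to $-\infty$ to gain regularity. Birkhoff coordinates are not used here. The Lax pair is due to Zakharov and Shabat \cite{ZS}. Its determinant was used for low-regularity conservation laws in \cite{KVZ,KT}, and for local conservation laws in \cite{HKV}. Measuring frequency $N$ on intervals of length $N$ is borrowed from Marzuola, Metcalfe and Tataru \cite{MMT}. The smoothing argument is a normal form in the sense of Shatah \cite{Shatah}.

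\subsection{Proof strategy and organization}

We introduce a squared norm $\cN_b$, equivalent to that of $X^s$, that treats all frequencies below $b$ alike. A localized version of the determinant gives
\begin{equation}\label{eq:strategy}
\norm u_\infty\le\eps b\ \text{ on }[0,t]\quad\Longrightarrow\quad
\cN_b(u(t))\le Ce^{-t/2}\cN_b(u(0))+C(f).
\end{equation}
In the other direction, $\cN_b$ only gives $\norm u_\infty\le Cb\,\cN_b^{1/2}$. The two estimates close when the force is small, and not otherwise.

To close them in general, we show that a bound $\cN_b\le\rho$ over a long time interval forces $\norm u_\infty\le\eps b/2$ at its end, once $b$ is large. Old mass is removed by the damping, so the task is to show that new mass does not reach frequencies comparable to $b$. This requires a spectral parameter $\kappa$ far below the amplitude, where the expansion of the determinant is unavailable. We use instead the Hilbert--Schmidt norm of the transfer matrix across an interval. It is bounded and Lipschitz in $u$ for all $u$, and its flux contains no derivative of $u$. A pigeonhole argument selects $\kappa$ so that most intervals are in the linear regime at most times. The Lipschitz bound controls the remaining times. Alternating the two steps lowers $b$ to a universal value.

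Section~\ref{sec:prelim} contains the weighted estimates, the local theory and the Lax pair. Section~\ref{sec:diss} proves \eqref{eq:strategy}. Section~\ref{sec:low} treats the low frequencies and constructs the absorbing ball. Section~\ref{sec:attr} is devoted to regularity and the attractor.

\section{Preliminaries}\label{sec:prelim}

Writing the solution of \eqref{eq:LL} as $\gamma^{1/2}e^{-i\zeta t}u(\gamma t,\gamma^{1/2}x)$ reduces the equation to
\begin{equation}\label{eq:N}
u_t=\cX(u)-u+f(t,x),\qquad \cX(u)=iu_{xx}+2i|u|^2u .
\end{equation}
The new force is $\gamma^{-3/2}e^{i\zeta t/\gamma}f(\gamma^{-1/2}x)$, whose $C^k_b$ norms depend on neither $t$ nor $\zeta$. Dilations are isomorphisms of $X^s$, so we work with \eqref{eq:N}. Fix $F\ge1$ with $\norm{f(t)}_{C_b^2}\le F$.

\subsection{Weighted estimates and local theory}

The weight $w=w_{R,y}$ satisfies $|w'|\le w/R$, $|w''|\le Cw/R^2$, and $w(x+z)\le2(1+z^2)w(x)$. Convolution with a kernel $k$ therefore has norm at most $C\int|k|(1+|z|)\,dz$ for $\norm\cdot_w$. By translation invariance, it has norm at most $\norm k_{L^1}$ for $\norm\cdot_{[R]}$. For $R\le R'$, the semigroup property of the Poisson kernel and the monotonicity of $Rw_{R,y}$ in $R$ give
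\begin{equation}\label{eq:scales}
Rw_{R,y}\le R'w_{R',y},\qquad \norm g_{[R']}\le\norm g_{[R]}\le(R'/R)^{1/2}\norm g_{[R']}.
\end{equation}
If $\widehat g$ is supported in $[-4N,4N]$, then $g=P_{\le4N}g$, and hence
\begin{equation}\label{eq:bern}
\norm g_\infty\le C(NR)^{1/2}\norm g_{[R]},\qquad \norm{g_x}_w\le CN\norm g_w .
\end{equation}
Smooth solutions of \eqref{eq:N} obey the mass identity
\begin{equation}\label{eq:mass}
\frac d{dt}\norm u_w^2=-2\norm u_w^2+2\re\int w\bar fu+2\int w'\im(\bar uu_x).
\end{equation}
The last term is estimated as follows.

\begin{lemma}\label{lem:flux}
Let $w=w_{R,y}$ and $g=\sum_jg_j$ in $C_b^1$. Suppose that $\norm{g_j}_w\le\beta_j$ and $\norm{\partial_xg_j}_w\le N_j\beta_j$, with $N_j\ge1$. Then
\[
\Big|\int w'\bar gg_x\Big|\le\frac CR\Big(\sum_jN_j^{1/2}\beta_j\Big)^2 .
\]
\end{lemma}

\begin{proof}
Integrating by parts when $N_j<N_k$, we bound $\int w'\bar g_j\partial_xg_k$ by $CR^{-1}\min(N_j,N_k)\beta_j\beta_k$. It remains to use $\min(N_j,N_k)\le(N_jN_k)^{1/2}$.
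\end{proof}

\begin{proposition}\label{prop:local}
Let $s>1$. For $u_0\in X^s$, equation \eqref{eq:N} has a unique maximal solution. Along solutions that are bounded in $X^s$ on $[0,T]$, the dependence on the data is Lipschitz in $X^s$. If $\norm u_\infty\le\alpha$ on $[0,T]$ and $u_0\in X^\sigma$, $\sigma>1$, then
\[
\sup_{[0,T]}\norm u_{X^\sigma}\le C(\alpha,T,\sigma,f)(1+\norm{u_0}_{X^\sigma}).
\]
In particular, a solution continues as long as it is bounded, and data in $C_b^\infty$ give smooth solutions.
\end{proposition}

\begin{proof}
For $z=e^{it\partial_x^2}P_Ng$ and $w=w_{N,y}$, Lemma~\ref{lem:flux} gives $|\frac d{dt}\norm z_w^2|\le C\norm z_w^2$. So the free group has norm at most $e^{C|t|}$ on $X^\sigma$. Its orbits are continuous in $L^\infty$, because the Littlewood--Paley series converges uniformly. For $N\ge16$,
\[
P_N(gh)=P_N(hP_{>N/16}g)+P_N(P_{\le N/16}g\cdot P_{>N/16}h),
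\]
and \eqref{eq:scales} gives $\norm{P_{>N/16}g}_{[N]}\le CN^{-\sigma}\norm g_{X^\sigma}$. Consequently,
\[
\norm{gh}_{X^\sigma}\le C(\norm g_\infty\norm h_{X^\sigma}+\norm h_\infty\norm g_{X^\sigma}).
\]
Every solution satisfies Duhamel's formula. The assertions now follow from the contraction principle and Gronwall's inequality.
\end{proof}

\subsection{Norms adapted to a frequency scale}

From here to the end of Section~\ref{sec:low}, we fix $1<s<3/2$, and constants may depend on $s$. Put
\[
A_\kappa=2\kappa(2\kappa+\partial_x)^{-1},\qquad H_\kappa=1-A_\kappa=\frac{\partial_xA_\kappa}{2\kappa},\qquad B_\kappa=H_\kappa H_{2\kappa}.
\]
The kernel of $A_\kappa$ is the probability density $2\kappa e^{-2\kappa x}\one_{x>0}$. With $v=A_\kappa u$, we have $u=v+v_x/2\kappa$, so that
\begin{equation}\label{eq:quad}
|u|^2=|v|^2+\frac{\partial_x|v|^2}{2\kappa}+|H_\kappa u|^2 .
\end{equation}
For a large constant $L\ge1$, to be fixed below, define
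\[
\cN_b(u)=\norm u_{[Lb]}^2+\sup_{\kappa\ge b}(\kappa/b)^{2s}\norm{B_\kappa u}_{[L\kappa]}^2 .
\]

\begin{lemma}\label{lem:norm}
Let $\kappa\ge b$. The following bounds hold with $C$ independent of $L$, $b$ and $\kappa$.
\begin{enumerate}
\item[(i)] For $N>b$, $\norm{P_Nu}_{[L\kappa]}^2\le C\max(1,N/\kappa)(b/N)^{2s}\cN_b(u)$.
\item[(ii)] $\cN_{b'}(u)\le C\cN_b(u)$ for $b'\ge b/2$, and $\cN_b(u)\le C\norm u_{X^s}^2\le C_{b,L}\cN_b(u)$.
\item[(iii)] For smooth $u$ and $g\in\{H_\kappa u,H_{2\kappa}u\}$,
\[
\norm g_{[L\kappa]}^2\le C(b/\kappa)^2\cN_b(u),\qquad
\Big|\int w_{L\kappa,y}'\bar gg_x\Big|\le\frac CL(b/\kappa)^{2s}\cN_b(u).
\]
\item[(iv)] For smooth $u$ and $1\le R\le Lb$, $\big|\int w_{R,y}'\bar uu_x\big|\le CLb^2R^{-2}\cN_b(u)$.
\end{enumerate}
Moreover, for $\rho,\eps>0$ there is $\delta=\delta(\rho,\eps,L)>0$ such that
\begin{equation}\label{eq:interp}
\cN_b(u)\le\rho,\quad\norm u_{[1]}^2\le\delta b\quad\Longrightarrow\quad\norm u_\infty\le\eps b/2 .
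\end{equation}
\end{lemma}

\begin{proof}
For $N\ge2$, the kernel of $P_NB_N^{-1}$ is bounded in $L^1$ uniformly in $N$. Together with \eqref{eq:scales}, this gives (i). On functions with frequencies at most $2N$, the operators $H_\kappa$ and $B_\kappa$ have norms at most $C\min(1,N/\kappa)$ and $C\min(1,N/\kappa)^2$. Summing over $N$, we find that
\[
\cN_b(u)\simeq\norm{P_{\le b}u}_{[Lb]}^2+\sup_{N>b}(N/b)^{2s}\norm{P_Nu}_{[LN]}^2 .
\]
This gives (ii). The same summation gives the first bound in (iii), since $s>1$.

For the second bound, apply Lemma~\ref{lem:flux} to $g=P_{\le b}g+\sum_{N>b}P_Ng$. The sum in that lemma is at most $C\cN_b(u)^{1/2}$ times
\[
\sum_{b\le N\le\kappa}N^{1/2}\frac N\kappa\Big(\frac bN\Big)^s+\sum_{N>\kappa}\frac N{\kappa^{1/2}}\Big(\frac bN\Big)^s\le C\kappa^{1/2}\Big(\frac b\kappa\Big)^s .
\]
Here both $s>1$ and $s<3/2$ are used. For $u$ itself and the weight $w_{R,y}$, the corresponding sum is at most $C(Lb/R)^{1/2}b^{1/2}\cN_b(u)^{1/2}$, which gives (iv).

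Finally, \eqref{eq:bern} and (i) give
\[
\norm u_\infty\le C(\Lambda b)^{1/2}\norm u_{[1]}+CL^{1/2}\Lambda^{1-s}b\,\cN_b(u)^{1/2}.
\]
Choosing first $\Lambda$ and then $\delta$ proves \eqref{eq:interp}.
\end{proof}

\subsection{The Lax pair}

Let $\sigma_3=\operatorname{diag}(1,-1)$ and
\[
Q[g]=\begin{pmatrix}0&g\\-\bar g&0\end{pmatrix},\quad
\sU=\kappa\sigma_3+Q[u],\quad
\sV=i\big((2\kappa^2+|u|^2)\sigma_3+2\kappa Q[u]+\sigma_3Q[u_x]\big).
\]
Since $\sigma_3Q=-Q\sigma_3$ and $Q[u]^2=-|u|^2$, a direct computation gives
\begin{equation}\label{eq:zc}
\sV_x-[\sU,\sV]=Q[\cX(u)] .
\end{equation}
The matrix $Q[g]$ is anti-Hermitian and $\sigma_3Q[g]$ is Hermitian. Therefore
\begin{equation}\label{eq:herm}
\tfrac12(\sU+\sU^*)=\kappa\sigma_3,\qquad\tfrac12(\sV+\sV^*)=2i\kappa Q[u].
\end{equation}
Neither $u_x$ nor $|u|^2$ appears in the Hermitian part of $\sV$.

\section{Dissipative estimates at high frequencies}\label{sec:diss}

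\subsection{The density of the determinant}

Let $u$ be smooth and bounded, with $\alpha=\norm u_\infty\le\kappa/4$. By the contraction principle, the Riccati equation
\begin{equation}\label{eq:ric}
r=A_\kappa\Big(u+\frac{\bar ur^2}{4\kappa^2}\Big)
\end{equation}
has a unique solution with $\norm r_\infty\le2\alpha$. Define
\[
\mu_\kappa=\frac{|r|^2}{1+|r|^2/4\kappa^2},\qquad j_\kappa=\frac{4\kappa\im(u\bar r)}{1+|r|^2/4\kappa^2}.
\]
For decaying $u$, the integral of $\mu_\kappa$ is $-2\kappa$ times the logarithm of the modulus of the perturbation determinant. We only need the local form of its conservation. The letter $D$ denotes the real derivative with respect to $u$.

\begin{lemma}\label{lem:cons}
We have $D\mu_\kappa(u)[\cX(u)]=-\partial_xj_\kappa$.
\end{lemma}

\begin{proof}
Equation \eqref{eq:ric} says that $\psi_x=\sU\psi$ has a solution with $\psi_2/\psi_1=-\bar r/2\kappa$. By \eqref{eq:herm},
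\[
\partial_x\log|\psi|=\kappa-\frac{\mu_\kappa}{2\kappa},\qquad\frac{\re(\psi^*\sV\psi)}{|\psi|^2}=\frac{j_\kappa}{2\kappa}.
\]
By \eqref{eq:zc}, $\dot\psi=\sV\psi$ solves the linearized equation $\dot\psi_x=\sU\dot\psi+Q[\cX(u)]\psi$. The induced variation of $r$ is bounded and solves the linearization of \eqref{eq:ric}. That equation has only one bounded solution, so the variation is $Dr(u)[\cX(u)]$. Taking the variation of the first identity above proves the lemma.
\end{proof}

With $v=A_\kappa u$, define remainders by
\[
\mu_\kappa=|v|^2+\frac{|u|^4}{4\kappa^2}+\mathcal R_\kappa,\qquad j_\kappa=2\im(\bar vv_x)+\kappa\widetilde{\mathcal R}_\kappa .
\]

\begin{lemma}\label{lem:exp}
Write $\norm\cdot=\norm\cdot_{[R]}$ and $\norm g_*=\sup_y\int w_{R,y}|g|$. Then
\begin{equation}\label{eq:rem}
\norm{\mathcal R_\kappa}_*+\norm{\widetilde{\mathcal R}_\kappa}_*\le C\Big(\frac{\alpha^2}{\kappa^2}\norm u\norm{H_\kappa u}+\frac{\alpha^4}{\kappa^4}\norm u^2\Big).
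\end{equation}
If $\alpha+\norm g_\infty\le\kappa/4$, then $\norm{D\mathcal R_\kappa(u)[g]}_*$ obeys the same bound, with each norm of $u$ increased by the corresponding norm of $g$.
\end{lemma}

\begin{proof}
We omit the index $\kappa$. From \eqref{eq:ric}, $\norm r\le2\norm u$ and $\norm{r-v}\le C\alpha^2\kappa^{-2}\norm u$. Hence $\norm{r-u}+\norm{v-u}\le C\Delta$, where
\[
\Delta=\norm{Hu}+\alpha^2\kappa^{-2}\norm u .
\]
Since $v_x=2\kappa Hu$, we have $\norm{u-u(\cdot-h)}\le(2+2\kappa h)\norm{Hu}$ for $h>0$. The formula $Hg=\int_0^\infty2\kappa e^{-2\kappa h}(g-g(\cdot-h))\,dh$ then gives $\norm{H(|u|^2u)}\le C\alpha^2\norm{Hu}$. Thus
\[
r_1:=r-v-\frac{|u|^2u}{4\kappa^2}=\frac{A(\bar u(r^2-u^2))-H(|u|^2u)}{4\kappa^2},\qquad\norm{r_1}\le C\alpha^2\kappa^{-2}\Delta .
\]
Up to errors bounded by $C\alpha^2\kappa^{-2}\norm u\Delta$ in $\norm\cdot_*$, it follows that
\[
|r|^2=|v|^2+\frac{|u|^4}{2\kappa^2},\qquad\mu=|r|^2-\frac{|u|^4}{4\kappa^2}.
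\]
This proves the bound for $\mathcal R$. Next, $\im(u\bar r)=\im(u\bar v)+\im(u\bar r_1)$ and $4\kappa\im(u\bar v)=2\im(\bar vv_x)$. The denominator of $j$ contributes an admissible error, because $\norm{\im(u\bar r)}_*\le\norm u\norm{r-u}$. This proves \eqref{eq:rem}.

For the derivative, replace $(u,\bar u)$ by $(u+\tau g,\bar u+\tau\bar g)$ with $\tau\in\mathbb C$, $|\tau|\le1$. Treat $r$ and $\bar r$ as independent solutions of \eqref{eq:ric} and of its conjugate. Then $\mathcal R$ is holomorphic in $\tau$, and the estimates for it are unchanged. Cauchy's formula finishes the proof.
\end{proof}

\subsection{The dissipative estimate}

\begin{proposition}\label{prop:diss}
There is $C_1=C_1(s)\ge1$ such that the following holds if $L$ is large enough and $\eps$ is small enough, depending only on $s$. Let $b\ge F/\eps$, and let $u$ be a smooth solution with $\norm u_\infty\le\eps b$ on $[t_0,t_1]$. Then
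\begin{equation}\label{eq:diss}
\cN_b(u(t))\le C_1e^{-(t-t_0)/2}\cN_b(u(t_0))+C_1F^2,\qquad t_0\le t\le t_1 .
\end{equation}
\end{proposition}

\begin{proof}
Write $\cN=\cN_b(u(t))$ and $\delta=\eps^2+L^{-1}$. Fix $\kappa\ge b$ and $w=w_{L\kappa,y}$. For $k\in\{\kappa,2\kappa\}$, put
\[
w_k=w-\frac{w'}{2k},\qquad\mathcal H_k=\int(w|u|^2-w_k\mu_k),\qquad\mathcal E=\tfrac13(4\mathcal H_{2\kappa}-\mathcal H_\kappa).
\]

\emph{Coercivity.} By \eqref{eq:quad},
\[
\mathcal H_k=\norm{H_ku}_w^2-\frac1{4k^2}\int w_k|u|^4-\int w_k\mathcal R_k .
\]
Let $z=A_\kappa H_{2\kappa}u/2\kappa$. Then $H_{2\kappa}u=2\kappa z+z_x$, $H_\kappa u=4\kappa z+z_x$, and $z_x=B_\kappa u$. Hence
\[
4|H_{2\kappa}u|^2-|H_\kappa u|^2=3|B_\kappa u|^2+4\kappa\partial_x|z|^2 .
\]
The leading quartic terms cancel in $\mathcal E$. We obtain $\mathcal E=\norm{B_\kappa u}_w^2+\mathcal S$, where
\[
3\mathcal S=-4\kappa\int w'|z|^2-\frac1{16\kappa^3}\int w'|u|^4-4\int w_{2\kappa}\mathcal R_{2\kappa}+\int w_\kappa\mathcal R_\kappa .
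\]
By Lemma~\ref{lem:norm}(iii), the first two terms are bounded by $C\delta b^2\kappa^{-4}\cN$, and the right side of \eqref{eq:rem} is at most $C\eps^2(b/\kappa)^3\cN$. The direction $g=f-u$ satisfies $\norm g_\infty\le2\eps b$ and $\cN_b(g)\le C(\cN+F^2)$. Since $2s<3$, Lemma~\ref{lem:exp} gives
\begin{equation}\label{eq:S}
|\mathcal S|+|D\mathcal S[f-u]|\le C\delta(b/\kappa)^{2s}(\cN+F^2).
\end{equation}

\emph{The conservative part.} With $v=A_ku$ and $g=H_ku$, we have
\[
\im(\bar uu_x)=\Big(1+\frac{\partial_x}{2k}\Big)\im(\bar vv_x)+\im(\bar gg_x).
\]
The mass conservation law and Lemma~\ref{lem:cons} therefore give
\[
D\mathcal H_k[\cX(u)]=2\int w'\im(\bar gg_x)-k\int w_k'\widetilde{\mathcal R}_k .
\]
Here $k|w_k'|\le Cw/L$. By Lemmas~\ref{lem:norm}(iii) and~\ref{lem:exp}, the right side is bounded by $C\delta(b/\kappa)^{2s}\cN$.

\emph{Conclusion.} Damping and forcing contribute at most $-\norm{B_\kappa u}_w^2+\norm{B_\kappa f}_w^2$ to the derivative of $\norm{B_\kappa u}_w^2$, and $\norm{B_\kappa f}_\infty\le F\kappa^{-2}$. Together with \eqref{eq:S}, this yields
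\[
\frac{d\mathcal E}{dt}+\mathcal E\le C(b/\kappa)^{2s}(\delta\cN+F^2).
\]
For $w=w_{Lb,y}$, identity \eqref{eq:mass} and Lemma~\ref{lem:norm}(iv) give
\[
\frac d{dt}\norm u_w^2+\norm u_w^2\le C\delta\cN+F^2 .
\]
We integrate both inequalities, use \eqref{eq:S} at the endpoints, and take suprema over $y$ and $\kappa$. The result is
\[
\cN(t)\le Ce^{-(t-t_0)}\cN(t_0)+C\delta\cN(t)+C\delta\int_{t_0}^te^{-(t-t')}\cN(t')\,dt'+CF^2 .
\]
For small $\delta$, Gronwall's inequality proves \eqref{eq:diss}.
\end{proof}

We now fix $\eps$ and $L$. We take $L$ so large that also $C_0/L\le1/4$, where $C_0$ is the absolute constant in \eqref{eq:twoflux} below. From now on, constants may depend on $L$ and $\eps$.

\begin{proposition}\label{prop:finite}
Solutions with data in $C_b^\infty$ are global. If $\norm{u_0}_{X^s}\le R_0$, then $\sup_{[0,T]}\norm u_\infty\le C(R_0,T,F)$ for every $T$.
\end{proposition}

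\begin{proof}
By Lemma~\ref{lem:norm}(ii) and \eqref{eq:diss}, there is $\rho_0=\rho_0(R_0,F)\ge1$ such that, for every $b\ge F/\eps$,
\begin{equation}\label{eq:rho0}
\norm u_\infty\le\eps b\ \text{ on }[0,t]\quad\Longrightarrow\quad\cN_b(u(t))\le\rho_0 .
\end{equation}
Suppose that the hypothesis of \eqref{eq:rho0} holds on $[0,t_0]$, and let $b'=\Lambda b$. Put $m=Lb\norm u_{w_{Lb,y}}^2$, so that $m(t_0)\le Lb\rho_0$. As long as $\norm u_\infty\le\eps b'$, we have $\cN_{b'}\le\rho_0$. Then \eqref{eq:mass} and Lemma~\ref{lem:norm}(iv), applied with $b'$, give
\[
m'\le LbF^2+C\Lambda^2b\rho_0 .
\]
For $t_0\le t\le t_0+\Lambda^{-2}$, it follows from \eqref{eq:scales} that
\[
\norm u_{[1]}^2\le\sup_ym\le C(\rho_0+F^2)b'/\Lambda .
\]
If $\Lambda=\Lambda(\rho_0,F)$ is large, \eqref{eq:interp} improves the assumed bound to $\norm u_\infty\le\eps b'/2$. By continuity and Proposition~\ref{prop:local}, the hypothesis of \eqref{eq:rho0} holds with $b'$ on $[0,t_0+\Lambda^{-2}]$. The step $\Lambda^{-2}$ does not depend on $b$, so iteration proves the proposition.
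\end{proof}

\section{Low frequencies and the absorbing ball}\label{sec:low}

In this section, the amplitude of $u$ may be much larger than $\kappa$. We write $A=A_\kappa$, and $A^*$ for its adjoint.

\subsection{Transfer matrices}

For $x'\le x$, let $\Theta(x,x')$ solve
\[
\partial_x\Theta=(\sU-\kappa)\Theta=\begin{pmatrix}0&u\\-\bar u&-2\kappa\end{pmatrix}\Theta,\qquad\Theta(x',x')=\mathrm{Id}.
\]
Let $\se_1,\se_2$ be the standard basis. By \eqref{eq:herm}, $\Theta$ is a contraction, and
\[
\partial_x\norm\Theta_{HS}^2=-4\kappa|\se_2^*\Theta|^2,\qquad\partial_{x'}\norm\Theta_{HS}^2=4\kappa|\Theta\se_2|^2 .
\]
Consequently, for every $u$,
\begin{equation}\label{eq:L2}
\int_{x'}^\infty|\se_2^*\Theta(x,x')|^2dx\le\frac1{2\kappa},\qquad\int_{-\infty}^x|\Theta(x,x')\se_2|^2dx'\le\frac1{2\kappa}.
\end{equation}

Fix a small $\eta>0$ and $\kappa\ge1/\eta$. Consider an interval $I=[x_0,x_1]$ of length $\ell=\kappa/\eta^2$. From now on, $\Theta$ without arguments means $\Theta(x_1,x_0)$. Let $u_I=u\one_I$, and define
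\begin{gather*}
Z=\norm\Theta_{HS}^2\in(0,2],\qquad d=-\eta^2\log Z,\qquad
\Gamma=\kappa^2(|\se_2^*\Theta|^2+|\Theta\se_2|^2),\\
M=\frac1\ell\int_I|u|^2,\qquad q=\frac1\ell\re\int\bar u_IAu_I,\qquad\varphi=\frac2\ell\re\int_I\bar fu,\\
E=\sum_{x\in\{x_0,x_1\}}\big(|u|^2+(A|u|)^2+(A^*|u|)^2\big)(x).
\end{gather*}
The quantity $q$ is the mean low-frequency intensity on $I$. It is nonnegative, since the symbol of $A$ has positive real part. We call $I$ \emph{good} at time $t$ if
\begin{equation}\label{eq:good}
\int_I|u|\one_{\{|u|>\eta\kappa\}}\,dx\le\eta,
\end{equation}
and \emph{bad} otherwise.

\begin{lemma}\label{lem:transfer}
Let $u$ be a smooth solution, and let $\eta$ be smaller than an absolute constant. At all times,
\begin{equation}\label{eq:always}
|\partial_tZ|\le C\eta^{-1}(1+M^{1/2})+CE^{1/2}\Gamma^{1/2}.
\end{equation}
Whenever $I$ is good,
\begin{equation}\label{eq:goodtimes}
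|d-q|\le C\eta(1+M),\qquad\partial_td=-2d+\varphi+\theta,\qquad|\theta|\le C\eta(1+M+E).
\end{equation}
The constant $C$ depends only on $F$.
\end{lemma}

\begin{proof}
\emph{General bounds.} Variation of constants gives
\[
D\Theta[g]=\int_I\Theta(x_1,x)Q[g]\Theta(x,x_0)\,dx,\qquad DZ[g]=2\re\tr(\Theta^*D\Theta[g]).
\]
Since $Q[g]$ is off-diagonal, the norm of the integrand is at most $|g|(|\Theta(x_1,x)\se_2|+|\se_2^*\Theta(x,x_0)|)$. By \eqref{eq:L2},
\[
|DZ[g]|\le C\kappa^{-1/2}\norm g_{L^2(I)} .
\]
For $g=\cX(u)$, \eqref{eq:zc} shows that the integrand is an exact derivative, and $D\Theta[\cX(u)]=\sV(x_1)\Theta-\Theta\sV(x_0)$. Only the Hermitian part of $\sV$ contributes to $DZ$. Hence, by \eqref{eq:herm},
\begin{equation}\label{eq:Zflux}
|DZ[\cX(u)]|\le8\kappa\big(|u(x_1)|\,|(\Theta\Theta^*)_{21}|+|u(x_0)|\,|(\Theta^*\Theta)_{12}|\big).
\end{equation}
The two matrix entries are bounded by $|\se_2^*\Theta|$ and $|\Theta\se_2|$. These estimates prove \eqref{eq:always}.

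\emph{The transfer matrix on a good interval.} Let $x_0\le x'\le x\le x_1$ and $a(x,x')=\Theta_{11}(x,x')$. The ratio $m=\Theta_{21}(x,x')/a$ solves
\[
m_x=-2\kappa m-\bar u-um^2,\qquad m(x')=0 .
\]
As long as $|m|\le1$, condition \eqref{eq:good} gives
\[
|m(x)|\le2\int_{x'}^xe^{-2\kappa(x-z)}|u(z)|\,dz\le3\eta .
\]
So this bound holds on all of $[x',x_1]$. The same argument, run backward in $x'$, gives $|\Theta_{12}(x,x')/a|\le3\eta$. From $a_x=uma$, we get
\[
\big|\log|a|\big|\le3\eta^2(1+\kappa(x-x')).
\]
Since $\det\Theta(x,x')=e^{-2\kappa(x-x')}$, we conclude that
\begin{equation}\label{eq:shape}
\Theta(x,x')=a(x,x')\big(\operatorname{diag}(1,\vartheta)+O(\eta)\big),\qquad|\vartheta|\le2e^{-\kappa(x-x')}.
\end{equation}
In particular, $\Theta=a(x_1,x_0)(\se_1\se_1^*+O(\eta))$, because $\kappa\ell\ge\eta^{-4}$. Also,
\[
a(x_1,x_0)=a(x_1,x)a(x,x_0)(1+O(\eta^2)).
\]

Now put $G(x)=Z^{-1}\Theta(x,x_0)\Theta^*\Theta(x_1,x)$. By \eqref{eq:shape}, $G=\se_1\se_1^*+O(\eta)$ uniformly on $I$. The equation $G_x=[\sU,G]$ gives
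\[
(2\kappa+\partial_x)G_{21}=-\bar u(G_{11}-G_{22}),\qquad(2\kappa-\partial_x)G_{12}=u(G_{11}-G_{22}).
\]
Therefore, on $I$,
\begin{equation}\label{eq:G}
\begin{aligned}
G_{21}&=-\tfrac1{2\kappa}A\big[\bar u_I(1+O(\eta))\big]+O(e^{-2\kappa(x-x_0)}),\\
G_{12}&=\tfrac1{2\kappa}A^*\big[u_I(1+O(\eta))\big]+O(e^{-2\kappa(x_1-x)}).
\end{aligned}
\end{equation}

\emph{Proof of \eqref{eq:goodtimes}.} We have $D\log Z[g]=2\re\int_I(gG_{21}-\bar gG_{12})$ and $\eta^2=\kappa/\ell$. Thus \eqref{eq:G} yields
\begin{equation}\label{eq:Dd}
Dd[g]=\frac1\ell\re\int_I\bar g(A+A^*)u_I+O\big(\eta(1+M^{1/2})\ell^{-1/2}\norm g_{L^2(I)}\big).
\end{equation}
Condition \eqref{eq:good} also holds for $\tau u$, $0\le\tau\le1$, and $d=O(\eta^2)$ for the zero potential. Integrating \eqref{eq:Dd} along this segment gives the first assertion. It then follows that
\[
Dd[-u]=-2d+O(\eta(1+M)).
\]
On $I$, we have $|Af_I-f|\le F(\kappa^{-1}+e^{-2\kappa(x-x_0)})$, and there is a symmetric bound for $A^*$. Hence
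\[
Dd[f]=\varphi+O(\eta(1+M)).
\]
Finally, $\Theta\Theta^*=ZG(x_1)$ and $\Theta^*\Theta=ZG(x_0)$. Inserting \eqref{eq:G} in \eqref{eq:Zflux} gives $|Dd[\cX(u)]|\le C\eta^2(1+E)$. The sum of the three contributions is $\partial_td$.
\end{proof}

\subsection{The balance of low-frequency mass}

The next proposition says that essentially all the mass supplied by the force is found at frequencies of order at most $K$. The number $K$ does not depend on the amplitude or on the regularity of $u$.

\begin{proposition}\label{prop:balance}
For $\rho,T,\eps_1>0$ there is $K=K(\rho,T,\eps_1,F)$ with the following property. Let $W=w_{R,y}$ with $R\ge K$, and let $u$ be a smooth solution with $\norm u_W^2\le\rho$ on $[0,T]$. Put
\[
\mathcal I(t)=2\int_0^te^{-2(t-t')}\re\int W\bar fu\,dx\,dt' .
\]
Then there are $\kappa\le K$ and $\omega\ge0$ with $\int_0^T\omega\,dt\le\eps_1$ such that
\begin{equation}\label{eq:balance}
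\norm{u(t)}_W^2-\norm{H_\kappa u(t)}_W^2\ge\mathcal I(t)-\omega(t),\qquad0\le t\le T .
\end{equation}
\end{proposition}

\begin{proof}
Constants $C$ depend only on $\rho,T,F$, and constants $C_\eta$ also on $\eta$. Fix a small $\eta$ and a large integer $n$ with $2^n\ge1/\eta$. Set $K=4^n\eta^{-3}$.

\emph{Choice of $\kappa$.} Pointwise, $\sum_\kappa\kappa|u|\one_{\{|u|>\eta\kappa\}}\le2|u|^2/\eta$. Hence one of the values $\kappa=2^{n+1},\dots,2^{2n}$ satisfies
\begin{equation}\label{eq:pigeon}
\int_0^T\kappa\int W|u|\one_{\{|u|>\eta\kappa\}}\,dx\,dt\le\frac{2\rho T}{\eta n}.
\end{equation}
Fix this $\kappa$, and note that $\ell=\kappa/\eta^2\le\eta R$. We regard $x_0$ as a random variable with density $W$, and write $\mathbb P$ and $\E$ for probability and expectation. The weight $W$ varies by a factor $1+O(\eta)$ on intervals of length $2\ell$. Therefore $\E M+\E E\le C$ at each time, and
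\begin{equation}\label{eq:avg}
\E\,\frac1\ell\int_Ig=\int Wg+O\Big(\eta\int W|g|\Big).
\end{equation}

\emph{Bad times.} Let $p(t)$ be the probability that $I$ is bad at time $t$. Markov's inequality, \eqref{eq:avg} and \eqref{eq:pigeon} give $\int_0^Tp\,dt\le C_\eta/n$.

We need the same bound with the factor $\Gamma$ inserted. If $x_0\in[(j-1)\ell,j\ell]$, then $\Theta=\Theta(x_1,j\ell)\Theta(j\ell,x_0)$. Both factors are contractions, so
\[
|\se_2^*\Theta|\le|\se_2^*\Theta(x_1,j\ell)|,\qquad|\Theta\se_2|\le|\Theta(j\ell,x_0)\se_2| .
\]
By \eqref{eq:L2}, $\int_{(j-1)\ell}^{j\ell}\Gamma\,dx_0\le\kappa$. For these $x_0$, we also have
\[
\one_{\rm bad}\le\eta^{-1}\int_{(j-1)\ell}^{(j+1)\ell}|u|\one_{\{|u|>\eta\kappa\}}\,dx .
\]
Summing over $j$ and using \eqref{eq:pigeon}, we obtain $\int_0^T\E(\one_{\rm bad}\Gamma)\,dt\le C_\eta/n$. Define
\[
\Psi=\int_0^T\one_{\rm bad}\,(1+|\varphi|+|\partial_tZ|)\,dt,\qquad\Xi=\int_0^T(|\varphi|+\one_{\rm good}|\theta|)\,dt .
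\]
Lemma~\ref{lem:transfer}, the bound $|\varphi|\le2FM^{1/2}$, and the Cauchy--Schwarz inequality give
\begin{equation}\label{eq:moments}
\E\Psi\le C_\eta n^{-1/2},\qquad\E\Xi\le C .
\end{equation}

\emph{Comparison on one interval.} For fixed $x_0$, let $d_*$ solve
\[
d_*'=-2d_*+\varphi+\one_{\rm good}\theta,\qquad d_*(0)=0 .
\]
Then $|d_*|\le\Xi$. Put
\[
Y=Ze^{d_*/\eta^2}=e^{(d_*-d)/\eta^2},
\]
so that $Y(0)\le2$. At almost every good time, \eqref{eq:goodtimes} gives $Y'=-2Y\log Y\le1$. At almost every bad time,
\[
|Y'|\le e^{\Xi/\eta^2}\big(|\partial_tZ|+2\eta^{-2}(|\varphi|+2\Xi)\big).
\]
It follows that
\[
\sup_{[0,T]}Y\le2+T+4\eta^{-2}(1+\Xi)e^{\Xi/\eta^2}\Psi .
\]
Let $\Omega$ be the event that the last term is at most $1$. By \eqref{eq:moments}, $\mathbb P(\Xi>\eta^{-2})\le C\eta^2$, and hence $\mathbb P(\Omega^c)\le C\eta^2+C_\eta n^{-1/2}$. We choose $n=n(\eta,\rho,T,F)$ so large that
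\[
\mathbb P(\Omega^c)\le C\eta^2,\qquad\int_0^Tp\,dt\le\eta^2 .
\]
On $\Omega$, we have $d\ge d_*-\eta^2\log(3+T)$ throughout $[0,T]$.

\emph{Averaging.} Let $\mathcal J(t)=\int_0^te^{-2(t-t')}\varphi\,dt'$, so that $\E\mathcal J^2\le C$. If $\Omega$ occurs and $I$ is good at time $t$, the last bound and \eqref{eq:goodtimes} give
\[
q(t)\ge\mathcal J(t)-C\eta\Big(1+M(t)+\int_0^T(M+E)\,dt'\Big).
\]
In every other case, we use $q\ge0\ge\mathcal J-|\mathcal J|$. Taking expectations,
\[
\E q(t)\ge\E\mathcal J(t)-C\eta-Cp(t)^{1/2}.
\]
By \eqref{eq:avg}, $\E\mathcal J=\mathcal I+O(\eta)$. On $I$, we have $Au_I=Au-e^{-2\kappa(x-x_0)}Au(x_0)$. Thus $q$ differs from $\ell^{-1}\re\int_I\bar uAu$ by at most $\eta^2(EM)^{1/2}$. Finally, \eqref{eq:quad} gives
\[
\re(\bar uAu)=|u|^2-|H_\kappa u|^2-\frac{\partial_x|Au|^2}{4\kappa}.
\]
Therefore $\E q=\norm u_W^2-\norm{H_\kappa u}_W^2+O(\eta)$. This proves \eqref{eq:balance} with $\omega=C(\eta+p^{1/2})$. Since $\int_0^T\omega\,dt\le C\eta$, it suffices to take $\eta$ small.
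\end{proof}

\subsection{The absorbing ball}

We next convert the balance law into an improvement of the amplitude.

\begin{proposition}\label{prop:improve}
For every $\rho\ge1$ there are $T(\rho)>0$ and $b_*(\rho)\ge F/\eps$, depending only on $\rho$, $F$ and $s$, with the following property. If $b\ge b_*(\rho)$ and a smooth solution satisfies $\cN_b(u)\le\rho$ on $[t-T(\rho),t]$, then $\norm{u(t)}_\infty\le\eps b/2$.
\end{proposition}

\begin{proof}
Let $\Lambda$ be large, and set
\[
T=2s\log\Lambda,\qquad\eps_1=\Lambda^{-2s},\qquad N_0=\Lambda b,\qquad R=LN_0 .
\]
We may assume that the time interval is $[0,T]$. Let $K$ be given by Proposition~\ref{prop:balance}, and let $b\ge K\Lambda^{2s}$. Fix $y$ and $W=w_{R,y}$. Since $\norm u_W^2\le\rho$, that proposition provides $\kappa\le K$ and $\omega$. Put $h(t)=\norm{H_\kappa u(t)}_W^2$.

We apply Lemma~\ref{lem:flux} to the decomposition
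\[
u=P_{\le N_0}A_\kappa u+P_{\le N_0}H_\kappa u+\sum_{N>N_0}P_Nu .
\]
In the norm $\norm\cdot_W$, the three parts contribute to the sum in that lemma at most
\[
C(\kappa\rho)^{1/2},\qquad C(N_0h)^{1/2},\qquad C(N_0\rho)^{1/2}\Lambda^{-s}.
\]
The last bound comes from Lemma~\ref{lem:norm}(i), and the constant in the second is absolute. Note that $\kappa\le N_0\Lambda^{-2s}$. For $1\le R_1\le R$, we have $w_{R_1,y}\le(R/R_1)W$. Hence
\begin{equation}\label{eq:twoflux}
\Big|\int w_{R_1,y}'\bar uu_x\Big|\le\frac{RN_0}{R_1^2}\big(C_0h+C\rho\Lambda^{-2s}\big),
\end{equation}
where $C_0$ is absolute.

First take $R_1=R$, and recall that $C_0/L\le1/4$. Integrating \eqref{eq:mass} gives
\[
\norm{u(t)}_W^2\le\rho e^{-2t}+\mathcal I(t)+\int_0^te^{-2(t-t')}\big(\tfrac12h+C\rho\Lambda^{-2s}\big)\,dt' .
\]
When we subtract \eqref{eq:balance}, the contribution of the force cancels:
\[
h(t)\le\rho e^{-2t}+\omega(t)+C\rho\Lambda^{-2s}+\frac12\int_0^te^{-2(t-t')}h\,dt' .
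\]
Multiply by $e^{-(T-t)}$ and integrate over $[0,T]$. The last term can be absorbed on the left, and $e^{-T}=\eps_1=\Lambda^{-2s}$. We obtain
\begin{equation}\label{eq:hsmall}
\int_0^Te^{-(T-t)}h\,dt\le C\rho\Lambda^{-2s}.
\end{equation}

Next take $R_1=\Lambda^{1-s}b$, and put $m=R_1\norm u_{w_{R_1,y}}^2$. Then $m(0)\le R\rho$. By \eqref{eq:mass} and \eqref{eq:twoflux},
\[
m'+m\le R_1F^2+C\Lambda^{1+s}b\,(h+\rho\Lambda^{-2s}).
\]
Together with \eqref{eq:hsmall}, this gives $m(T)\le C(\rho+F^2)\Lambda^{1-s}b$. The bound is uniform in $y$, so
\[
\norm{u(T)}_{[1]}^2\le C(\rho+F^2)\Lambda^{1-s}b .
\]
Since $s>1$, we can choose $\Lambda=\Lambda(\rho,F)$ so that \eqref{eq:interp} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:absorb} for $s<3/2$]
First let $u_0\in C_b^\infty$ with $\norm{u_0}_{X^s}\le R_0$, and let $\rho_0$ be as in \eqref{eq:rho0}. Put $\rho_*=C_1F^2+1$ and $b_*=b_*(\rho_*)$. By Proposition~\ref{prop:finite}, we can choose $b\ge\max(b_*(\rho_0),b_*)$, depending only on $R_0$ and $F$, such that $\norm u_\infty\le\eps b/2$ on $[0,T(\rho_0)]$.

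Suppose that $\norm u_\infty$ reaches $\eps b$ for the first time at $t_*$. Then $t_*>T(\rho_0)$, and $\cN_b\le\rho_0$ on $[0,t_*]$. Proposition~\ref{prop:improve} gives $\norm{u(t_*)}_\infty\le\eps b/2$, a contradiction. Hence $\norm u_\infty\le\eps b$ and $\cN_b\le\rho_0$ for all $t\ge0$. By \eqref{eq:diss}, there is $t_1=t_1(R_0,F)$ such that
\begin{equation}\label{eq:level}
\norm u_\infty\le\eps b\quad\text{and}\quad\cN_b(u)\le\rho_*\qquad\text{for }t\ge t_1 .
\end{equation}

Suppose that \eqref{eq:level} holds with some $b\ge2b_*$. Proposition~\ref{prop:improve} gives $\norm u_\infty\le\eps b/2$ for $t\ge t_1+T(\rho_*)$, and Lemma~\ref{lem:norm}(ii) gives $\cN_{b/2}\le C\rho_*$. We can thus apply \eqref{eq:diss} with $b/2$. After a further time depending only on $F$ and $s$, \eqref{eq:level} holds with $b/2$ in place of $b$. Finitely many such steps lead to $b=b_*$. By Lemma~\ref{lem:norm}(ii), this is the required absorbing bound.

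For general $u_0\in X^s$, the data $P_{\le N}u_0$ are bounded in $X^s$ and converge to $u_0$ in $X^{s'}$ for $1<s'<s$. By Proposition~\ref{prop:local}, the solutions converge in $X^{s'}$ on every bounded time interval. The $X^s$ bounds pass to the limit.
\end{proof}

\section{Regularity and the global attractor}\label{sec:attr}

\subsection{Asymptotic smoothing}

\begin{lemma}\label{lem:smooth}
Let $s>1$ and $0<\nu<\min(1,s-1)$. Suppose that a solution of \eqref{eq:N} satisfies $\norm u_{X^s}\le R_0$ for $t\ge t_0$. Then, for all $N$ and $t\ge t_0$,
\[
\norm{P_Nu(t)}_{[N]}\le Ce^{-(t-t_0)/2}\norm{P_Nu(t_0)}_{[N]}+C(R_0,s,\nu,f)N^{-s-\nu}.
\]
\end{lemma}

\begin{proof}
We may assume $N\ge64$. Let $z=P_Nu$ and $p=P_{\le N/64}u$. Remainders $O(\cdot)$ are measured in $\norm\cdot_{[N]}$. We have $u-p=O(N^{-s})$ and
\[
\norm{u-p}_\infty+N^{-1}\norm{p_x}_\infty+N^{-2}(\norm{p_{xx}}_\infty+\norm{p_t}_\infty)\le CN^{-\nu}.
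\]
Expand $|u|^2u$ about $p$. Use $P_Np=P_N(|p|^2p)=0$ and the commutator bound $\norm{[P_N,g]h}_{[N]}\le CN^{-1}\norm{g_x}_\infty\norm h_{[N]}$. This gives
\[
z_t=iz_{xx}-z+4i|p|^2z+2ip^2\bar z+O(N^{-s-\nu}).
\]
The function $z_1=p^2\partial_x^{-2}\bar z$ is $O(N^{-s-2})$, and it satisfies
\[
(\partial_t-i\partial_x^2)z_1=-2ip^2\bar z+O(N^{-s-\nu}).
\]
Hence $\tilde z=z+z_1$ solves
\[
\tilde z_t=i\tilde z_{xx}-\tilde z+4i|p|^2\tilde z+O(N^{-s-\nu}),
\]
and its frequencies are at most $4N$. The real potential $|p|^2$ does not contribute to the mass identity. For $w=w_{L'N,y}$, with $L'$ a large absolute constant, Lemma~\ref{lem:flux} gives
\[
\frac d{dt}\norm{\tilde z}_w^2\le-\norm{\tilde z}_w^2+CN^{-2s-2\nu}.
\]
Integration and \eqref{eq:scales} complete the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:absorb} for $s\ge3/2$]
The theorem holds in $X^{5/4}$. By Proposition~\ref{prop:local}, solutions with data bounded in $X^s$ are global and bounded in $X^s$ on bounded time intervals. Suppose that they enter a fixed ball of $X^\sigma$, with $5/4\le\sigma<s$, at a time depending only on the bound for the data. Lemma~\ref{lem:smooth} then gives the same statement in $X^{\sigma+\nu}$, with $\nu=\min(1/8,s-\sigma)$. Finitely many steps reach $X^s$.
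\end{proof}

\subsection{The attractor and the periodic problems}

\begin{proof}[Proof of Theorem~\ref{thm:attr}]
We return to the autonomous equation \eqref{eq:LL}, and let $\cA$ be the set in the statement. Theorem~\ref{thm:absorb} shows that every bounded complete trajectory lies in the ball of radius $R_*$. Time translation gives $S(t)\cA=\cA$.

\emph{Compactness and attraction.} Let $u_j$ be solutions on $[-t_j,\infty)$, with $t_j\to\infty$, that are uniformly bounded in $X^s$. Then $\norm{P_{>N}u_j}_\infty\le CN^{1-s}$, and the equation bounds the first derivatives of $P_{\le N}u_j$ in $t$ and $x$. So the $u_j$ are uniformly equicontinuous, and a subsequence converges locally uniformly on $\R^2$. The limit solves \eqref{eq:LL}, is continuous in time with values in $L^\infty$, and inherits the $X^s$ bound. It is therefore a bounded complete trajectory.

Applied to complete trajectories, this shows that $\cA$ is compact. Applied to $u_j(t)=S(t+t_j)u_{0,j}$ with bounded $u_{0,j}$, it shows that every sequence $S(t_j)u_{0,j}$ has a subsequence converging locally uniformly to a point of $\cA$. Hence $\cA$ is nonempty and attracts bounded sets. Two sets with the properties in Definition~\ref{def:attr} attract each other and are invariant and closed, so they coincide.

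\emph{Regularity.} For a bounded complete trajectory, let $t_0\to-\infty$ in Lemma~\ref{lem:smooth}, with $N$ fixed. This bounds the trajectory in $X^{s+\nu}$ in terms of $R_*$, $\gamma$ and $f$. Repeating the argument bounds $\cA$ in every $X^\sigma$, and hence in every $C_b^k$. In particular, $\cA$ does not depend on $s$. None of the constants involves $\zeta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:per}]
For each $\lambda$, bounded subsets of $H^2(\R/\lambda\mathbb Z)$ are bounded in $X^{5/4}$. By uniqueness, the periodic solutions are solutions in our sense. The embedding constant depends on $\lambda$, but it affects only the entrance time in Theorem~\ref{thm:absorb} and not the radius $R_*$. This proves the first assertion. A complete trajectory bounded in $H^2(\R/\lambda\mathbb Z)$ takes its values in $\cA$, so the second assertion follows from Theorem~\ref{thm:attr}.
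\end{proof}

\end{document}
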